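# Conflict-Free Guarding from the Vertices of a Simple Polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of colored guards in a polygon is *conflict-free* if every viewer sees some color exactly once. We settle two problems of Çağırıcı, Ghosh, Hliněný, and Roy in which the guards must stand on vertices.

First, let every point of the polygon be a viewer. For simple polygons with $n$ vertices, the known bounds on the number of colors were $\Omega(\log n)$ and $O(\log^2 n)$. We give an algorithm that uses $O(\log n)$ colors and is therefore worst-case optimal up to a constant factor.

Second, let only the vertices be viewers. Three colors were conjectured to suffice in this case. We show that no constant suffices: some simple polygons need $\Omega(\sqrt{\log n})$ colors.

## 1 Introduction

How many radio frequencies does it take to serve an art gallery? Imagine a robot that navigates by transmitters in its line of sight. Two visible transmitters on the same frequency interfere, so the robot always needs one whose frequency it receives only once. Transmitters are cheap and frequencies are scarce. This leads to the conflict-free art gallery problem of Bärtschi and Suri [3], which minimizes the number of colors and ignores the number of guards.

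The problem changes considerably if transmitters can only be mounted in corners. A funnel-shaped room is covered by one freely placed guard, but it may need many colors when guards are confined to its vertices [2]. We study the two variants considered by Çağırıcı, Ghosh, Hliněný, and Roy [5].

**Vertex-to-point (V2P) guarding.** Given a simple polygon $\mathcal P$, choose some of its vertices as guards and give each guard one color. For every point $p\in\mathcal P$, some color must occur exactly once among the guards seen by $p$.

**Vertex-to-vertex (V2V) guarding.** The task is the same, but the condition is only imposed when $p$ is a vertex. Every vertex sees itself.

Our starting point is the work of Rieck and Scheffer on dispersive guarding [11]. Their algorithm removes a visibility region, recurses behind the resulting *gates*, and orients these gates so that guards in different branches do not disturb each other. We apply this scheme twice: to the polygon, and then to the sequence of vertices visible from one gate. Like their hardness gadgets, our lower bound uses niches to force guards onto chosen vertices.

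### 1.1 Our contributions

- Every simple polygon with $n$ vertices has a V2P guarding with at most $80\lfloor\log n\rfloor+17$ colors, see Theorem 2. Hence the worst case is $\Theta(\log n)$.
- Some simple polygons with at most $n$ vertices need $\sqrt{2\log n}-O(1)$ colors in every V2V guarding, see Theorem 10. This refutes the three-color conjecture of [5].

### 1.2 Previous work

For guards that may stand anywhere in a simple polygon, Bärtschi and Suri [3] proved that $O(\log^2 n)$ colors suffice. Bärtschi et al. [2] improved this to $O(\log n)$. Hoffmann et al. [9] gave a lower bound of $\Omega(\log\log n/\log\log\log n)$.

For vertex guards, Bärtschi et al. [2] proved a lower bound of $\Omega(\log n)$. They also obtained $O(\log^2 n)$ colors when several guards may share a vertex. Çağırıcı et al. [5] achieved $O(\log^2 n)$ with one guard per vertex, and left reaching $O(\log n)$ as a challenge. For V2V guarding they found a polygon that needs three colors and conjectured that three always suffice.

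V2V guarding is conflict-free coloring of the visibility graph. For arbitrary graphs, $O(\log^2 n)$ colors suffice [10]. Proper colorings of visibility graphs [6, 13] also give V2V guardings, but their size depends on the clique number.

We borrow several tools. Separating pockets by depth and by a left/right orientation goes back to [3], and decompositions along shortest paths appear in [2, 5]. Capped graphs [6] abstract the order claim for terrains [4]. The ruler coloring of intervals and its lower bound are standard [7]. Forcing colors by attaching two copies of a smaller instance is an idea of Abel et al. [1] for abstract graphs.

### 1.3 Preliminaries

Polygons are closed, and logarithms are binary. Two points *see* each other if the segment between them lies in the polygon. We do not assume general position. We use the following standard facts about a simple polygon $R$, see [8, 12].

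**Paths.** Shortest paths in $R$ are unique and bend only at reflex vertices. A shortest path meets every segment contained in $R$ in a connected set. Two paths in $R$ whose endpoints alternate along $\partial R$ intersect.

**Pockets.** Let $\gamma$ be a point or an edge of $R$, and let $\mathcal V(\gamma)$ be the set of points that see some point of $\gamma$. The components of $R\setminus\mathcal V(\gamma)$ are its *pockets*. Each pocket $Q$ is cut off by a segment $G\subseteq\mathcal V(\gamma)\setminus\gamma$, its *gate*. That is, $\overline Q=Q\cup G$ is a simple polygon with edge $G$, and every path leaving $Q$ meets $G$. The gate is part of a segment in $R$ that starts on $\gamma$. The end of $G$ that this segment reaches first is the *near end*.

Two consequences will be useful. Both ends of $G$ are convex vertices of $\overline Q$, since otherwise this segment or its extension would contain points of $Q$. Also, $\mathcal V(\gamma)$ is *geodesically convex*: it contains the shortest path between any two of its points. Indeed, such a path could only visit a pocket by meeting its gate in a disconnected set.

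## 2 Worst-case optimality

This section determines the worst-case number of colors for V2P guarding. The lower bound is known.

**Lemma 1** (Bärtschi et al. [2], see also [5])**.** *There are simple polygons with $n$ vertices for which every V2P guarding uses $\Omega(\log n)$ colors.*

**Theorem 2.** *Every simple polygon with $n$ vertices has a V2P guarding with at most $80\lfloor\log n\rfloor+17$ colors.*

The proof is constructive. We split the polygon into regions that are visible from a gate. The vertices of each region are then split recursively into chains, with recursion depth $O(\log n)$. Fresh colors for every level would give $O(\log^2 n)$ in total. Instead, we put all levels on one scale of $O(\log n)$ ranks, and each viewer uses a visible guard of highest rank.

### 2.1 Preliminaries for the algorithm

A graph on a linearly ordered vertex set is *capped* if, for all $a<b<c<d$, the edges $ac$ and $bd$ imply the edge $ad$. A nonempty vertex set $S$ is a *view* if it satisfies two conditions.

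- **(V1)** Any two consecutive elements of $S$ are adjacent.
- **(V2)** There are no edges $ac$ and $a'c'$ with $a<\min S<c\le a'<\max S<c'$.

Fix a pocket $Q$ with gate $G$, and order the points of $\partial\overline Q\setminus G$ clockwise. The *region* $R(Q)$ consists of the points of $Q$ that see $G$. Let $W(Q)$ be the set of vertices in $R(Q)$. The ends of $G$ do not belong to $W(Q)$.

**Lemma 3.** *Let $x,y\in R(Q)$, and suppose that their shortest path in $\overline Q$ bends at $v$. Then $v\in W(Q)$. Moreover, two chords starting at $v$ cut off parts $X\ni x$ and $Y\ni y$, taken without the chords, such that:*

1. *No point of $X$ sees a point of $Y$.*
2. *The points of $\partial\overline Q\setminus G$ in $X\cup\{v\}\cup Y$ form an interval, with $X$ on one side of $v$ and $Y$ on the other.*

*Proof.* The vertex $v$ is reflex, so it is not an end of $G$. It sees $G$ by geodesic convexity. Hence $v\in W(Q)$.

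Choose a line $L$ through $v$ that contains no other vertex and has both path edges at $v$ strictly on one side. The exterior angle at $v$ lies on that side too. Follow $L$ from $v$ in both directions until it hits the boundary. The path meets the resulting chords only in $v$, so they cut off parts $X\ni x$ and $Y\ni y$.

Near their chords, $X$ and $Y$ lie on the same side of $L$. A segment from $X$ to $Y$ would therefore cross $L$ twice. This proves (1).

The boundary points in $X\cup\{v\}\cup Y$ form an arc. If this arc contained $G$, then $G\subseteq X$ or $G\subseteq Y$. Both $x$ and $y$ see $G$, so this would contradict (1). Removing $G$ thus leaves the arc connected, which proves (2). ∎

**Lemma 4.** *The visibility graph on $W(Q)$ is capped, and consecutive vertices are adjacent in it. For every $p\in R(Q)$, the set $S$ of vertices in $W(Q)$ seen by $p$ is a view.*

*Proof.* Suppose that vertices $a<d$ of $W(Q)$ do not see each other. Lemma 3 gives a bend $v\in W(Q)$ with $a<v<d$, so $a$ and $d$ are not consecutive. Moreover, any $c\in(a,d)$ that sees $a$ satisfies $c\le v$, and any $b\in(a,d)$ that sees $d$ satisfies $b\ge v$. Thus the graph is capped. If $a,d\in S$, then $v\in S$ by geodesic convexity of $\mathcal V(p)$. This gives (V1).

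Next we show $S\ne\emptyset$. A triangulation of $\overline Q$ shows that $p$ sees a vertex $y\notin G$. The point $p$ also sees some $o\in G$. If $y$ sees $o$, then $y\in S$. Otherwise, the last bend on the shortest path from $y$ to $o$ is a reflex vertex that sees both $o$ and $p$. This vertex is in $S$.

For (V2), let $ac$ be an edge with $a<\min S<c$. Let $v$ be the first bend on the shortest path from $p$ to $a$. Then $v\in S$, so $v>a$. Take the parts $X\ni a$ and $Y\ni p$ of Lemma 3. All vertices strictly between $a$ and $v$ lie in $X$, so $v=\min S<c$. Since $c$ sees $a$, it is not in $Y$. Hence the boundary arc of $Y$ lies between $v$ and $c$.

Symmetrically, an edge $a'c'$ with $a'<\max S<c'$ puts $p$ in a part $Y'$ whose boundary arc lies between $a'$ and $c'$. If $c\le a'$, the two arcs are disjoint. The chord of $Y'$ then has both ends outside $Y$. It misses $Y$, because it cannot cross the chord of $Y$ twice. So $Y$ and $Y'$ are disjoint, although both contain $p$. ∎

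### 2.2 Description of the algorithm

We begin by placing a guard on an arbitrary vertex $g$. Its color is not used again.

**Recursion on pockets.** The pockets of $\mathcal V(g)$ have depth $1$. For a pocket $Q$ with gate $G$, we recurse on the pockets of $\mathcal V(G)$ in $\overline Q$, which are the children of $Q$. The recursion ends because $W(Q)\neq\emptyset$. The set $\mathcal V(g)$ and the regions $R(Q)$ partition $\mathcal P$, and each $W(Q)$ consists of vertices of $\mathcal P$.

To orient a gate, walk clockwise along the boundary of the parent polygon, starting at the parent's gate or at $g$. The gate is *clockwise* if its near end is met before its other end, and *counterclockwise* otherwise. The *type* of a pocket consists of the orientation of its gate and the parity of its depth.

The next two steps treat each $W(Q)$ separately. We identify $W(Q)$ with $\{1,\dots,N\}$. Let $\ell(v)$ be the smallest neighbor of $v>1$ in the visibility graph on $W(Q)$, and let $r(v)$ be the largest neighbor of $v<N$. Lemma 4 gives $\ell(v)<v$ and $r(v)>v$.

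**Recursion on blocks.** *Blocks* are intervals of vertices, and the first block is $\{1,\dots,N\}$. Let $m$ be a median of a block $I$.

- The *left chain* of $I$ consists of those of $m,\ell(m),\ell(\ell(m)),\dots$ that lie in $I$.
- The *right chain* consists of those of $m,r(m),r(r(m)),\dots$ that lie in $I$.
- The *spine* is the union of both chains. Its first and last vertices are *extreme*.

The *children* of $I$ are the maximal intervals of $I$ that avoid the spine. Each has size at most $|I|/2$, and we recurse on them. In the end, every vertex lies on exactly one spine.

Every child $J$ receives an edge, its *cap*, which plays the role of a gate. Put $s(J)=\min J-1$ and $t(J)=\max J+1$.

- If $J$ lies left of $m$, then $t(J)$ is on the left chain. The cap joins $\ell(t(J))$ to $t(J)$.
- If $J$ lies right of $m$, then $s(J)$ is on the right chain. The cap joins $s(J)$ to $r(s(J))$.

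In both cases the cap has one end on each side of $J$, and

$$\text{each of } s(J),\,t(J) \text{ that belongs to } I \text{ is an end of the cap of } J. \tag{1}$$

**Assigning ranks.** Let $h(I)=5\lfloor\log|I|\rfloor$. The extreme vertices of $I$ get rank $h(I)$.

The *demand* $\delta(v)$ of a vertex is the maximum of $h(J)+1$ over all blocks $J$ whose cap ends at $v$. It is $0$ if there is no such block.

Go through the non-extreme spine vertices of $I$ in increasing order. Starting from $1$, allot to each vertex $v$ the next $2^{\delta(v)}$ positive integers. The rank of $v$ is the largest $i$ such that $2^i$ divides one of its integers.

**Assigning colors.** The first vertex of each spine gets the label *first*. The last vertex, if it is a different one, gets the label *last*. Every other spine vertex gets the label *left* if it is smaller than the median, and *right* otherwise.

All vertices of $W(Q)$ become guards. The color of a guard is the triple of its rank, its label, and the type of $Q$.

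### 2.3 Analysis of the algorithm

We first show that pockets of the same type can share their colors.

**Lemma 5.** *If $Q\ne Q'$ have the same type, then no point of $R(Q)$ sees a point of $R(Q')$.*

*Proof.* Suppose that $x\in R(Q)$ sees $x'\in R(Q')$. The point $x$ does not see the gate of any proper ancestor of $Q$. Hence every such ancestor contains $x'$. The same holds with the roles exchanged, so the depths differ by at most one. They have equal parity, so $Q$ and $Q'$ are pockets of the same set $\mathcal V(\gamma)$ in the same parent polygon.

By symmetry, assume that both gates are clockwise and that $Q$ comes before $Q'$ along the boundary. Let $e$ be the near end of the gate $G'$ of $Q'$. Let $\sigma\subseteq\mathcal V(\gamma)$ be the segment from $\gamma$ to $e$ on the line $L$ through $G'$.

Extend $xx'$ inside $Q$ and $Q'$ to a path $\pi$ between boundary points. The ends of $\pi$ alternate with those of $\sigma$, so $\pi$ meets $\sigma$. This can only happen on $xx'$.

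Thus $xx'$ meets both $\sigma$ and $G'$. It is not contained in $L$, since $x'$ does not see $\gamma$. Therefore it crosses $L$ exactly at $e$, and enters $Q'$ there. Near $e$, the pocket $Q'$ lies on one side of $L$, so the segment arrives from the other side.

The interior angle at $e$ now covers, in this order, $Q'$, the gate $G'$, and the arriving segment. We can therefore reroute $\pi$ closely around $e$, across $G'$. The new path has the same ends and misses $\sigma$, a contradiction. ∎

The rest of the analysis takes place in one set $W(Q)$. It uses only the properties in Lemma 4.

**Lemma 6.** *Each end of the cap of a block $J$ lies on the spine of a proper ancestor of $J$.*

*Proof.* By symmetry, let the cap be $at$ with $t=t(J)$ and $a=\ell(t)$. The vertex $t$ lies on the spine of the parent of $J$. So the smallest block $I$ containing $a$ and $t$ is a proper ancestor of $J$.

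Suppose that $a$ lies in a child $J'$ of $I$. Then $a<t(J')\le t$, so $t(J')\in I$. By (1), the cap of $J'$ joins $t(J')$ to some $a'<a$. If $t(J')=t$, then $a'$ is adjacent to $t$. Otherwise $a'<a<t(J')<t$, and $a'$ is adjacent to $t$ because the graph is capped. Both cases contradict $a=\ell(t)$. ∎

**Lemma 7.** *The ranks have the following properties.*

- **(R1)** *The extreme vertices of a block $I$ have rank $h(I)$. All other vertices of $I$ have smaller rank.*
- **(R2)** *Both ends of the cap of a block $J$ have larger rank than every vertex of $J$.*
- **(R3)** *Between two non-extreme vertices of equal rank on one spine, that spine has a vertex of larger rank.*

*Proof.* We prove (R1) by induction on $|I|$. It is trivial for $|I|=1$, so let $\lambda=\lfloor\log|I|\rfloor\ge1$. Every child $J$ satisfies $h(J)\le h(I)-5$. It remains to bound the ranks on the spine.

By Lemma 6, only proper descendants of $I$ create demands on its spine, and each does so at no more than two vertices. The descendants $J$ with $\lfloor\log|J|\rfloor=j$ are pairwise disjoint, so there are at most $|I|/2^j$ of them. The number of integers allotted along the spine is thus at most

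$$|I|+\sum_{j=0}^{\lambda-1}\frac{|I|}{2^j}\cdot2\cdot2^{5j+1}
=|I|\cdot\frac{4\cdot16^\lambda+11}{15}
<2^{\lambda+1}\cdot\frac{16^\lambda}{3}<2^{5\lambda}.$$

None of these integers is divisible by $2^{h(I)}$, which proves (R1).

Any $2^{\delta(v)}$ consecutive integers include a multiple of $2^{\delta(v)}$. So a non-extreme end of the cap of $J$ has rank at least $h(J)+1$. An extreme end has rank at least $h(J)+5$ by Lemma 6. Together with (R1), this proves (R2).

For (R3), two vertices of rank $i$ own distinct odd multiples of $2^i$. A multiple of $2^{i+1}$ lies between these. Its owner has larger rank and lies between the two vertices. ∎

The next lemma forces a view to contain vertices of high rank.

**Lemma 8.** *Let $S$ be a view. The following statements and their mirror images hold.*

1. *If $S$ has an element at most $\ell(c)$ and an element in $(\ell(c),c]$, then $\ell(c)\in S$.*
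2. *If $x<c$ are in $S$ and $c$ lies on a left chain, then $S$ contains every vertex of that chain in $[x,c]$.*

*Proof.* For (1), take consecutive elements $u,u'$ of $S$ with $u\le\ell(c)<u'\le c$. They are adjacent by (V1). Suppose that $u<\ell(c)$. Then $u$ is adjacent to $c$, either because $u'=c$ or because the graph is capped. This contradicts the definition of $\ell(c)$. Statement (2) follows by applying (1) repeatedly. ∎

**Lemma 9.** *The vertices of maximum rank in a view $S$ have pairwise different labels.*

*Proof.* Suppose that $x<y$ have maximum rank in $S$ and the same label. Let $I$ be the smallest block containing both, and let $m$ be its median. We distinguish three cases.

**Both vertices lie on the spine of $I$.** Since their labels agree, they are non-extreme and lie on the same chain. By Lemma 8(2), $S$ contains all spine vertices between them. By (R3), one of these has larger rank, a contradiction.

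**Exactly one of them lies on the spine of $I$.** Say that $x$ does and that $y$ lies in a child $J$; the other case is its mirror image. By (R1), $x$ is not extreme.

If $x\ge m$, then $x$ and $s(J)$ are on the right chain of $I$, with $x\le s(J)<y$. Lemma 8(2) gives $s(J)\in S$. This vertex has larger rank than $y$ by (R2).

If $x<m$, both labels are *left*. So $y$ is a non-extreme vertex on the left chain of some block $I'\subseteq J$. Since $x<\min I'$, Lemma 8(2) puts the first spine vertex of $I'$ into $S$. This vertex has larger rank than $y$ by (R1).

**They lie in different children $J\ni x$ and $J'\ni y$.** Both $t(J)$ and $s(J')$ belong to $I$. If $J'$ were left of $m$, then $s(J')=\ell(t(J'))$ by (1). Lemma 8(1) would give $s(J')\in S$, contradicting (R2). Hence $J'$ is right of $m$, and symmetrically $J$ is left of $m$.

Let $ac$ be the cap of $J$, where $a=\ell(c)$. By (R2), we have $a\notin S$. Since $x\in(a,c)$, Lemma 8(1) implies $a<\min S<c$. Likewise, the cap $a'c'$ of $J'$ satisfies $a'<\max S<c'$. As $c\le m\le a'$, this contradicts (V2). ∎

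*Proof of Theorem 2.* Every point of $\mathcal V(g)$ sees the color of $g$ exactly once. Any other point $p$ lies in some region $R(Q)$. By Lemma 5, every guard seen by $p$ whose color has the type of $Q$ belongs to $W(Q)$. These guards form a view by Lemma 4. By Lemma 9, one of them has a unique color.

There are at most $5\lfloor\log n\rfloor+1$ ranks, four labels, and four types. Including the color of $g$, we use at most $80\lfloor\log n\rfloor+17$ colors. ∎

## 3 A lower bound for guarding the vertices

In this section only the vertices are viewers. A viewer can now serve as its own guard, yet the number of colors remains unbounded.

**Theorem 10.** *For every $T\ge1$, there is a simple polygon with at most $3\cdot2^{T(T+3)/2}$ vertices for which every V2V guarding uses at least $T$ colors. In particular, some simple polygon with $22\,482$ vertices needs at least four colors.*

### 3.1 Outline of the construction

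The *dyadic intervals* of a sequence of length $2^{t-1}$ are the sequence itself and, recursively, the dyadic intervals of its two halves. We construct a chain $U$ of this length, together with two niches for each of its dyadic intervals $I$. Each niche needs $t-1$ colors and is completely visible from $I$.

If $I$ has no unique color, both niches have to guard themselves. With only $t-1$ colors available, a vertex of $I$ then sees every color twice. So every dyadic interval needs a unique color, and this forces $t$ colors on $U$.

The geometric difficulty is that a vertex at the entrance of a niche might guard the whole niche. We avoid this by letting each niche replace a convex corner, so that its own vertices limit its view of the outside.

### 3.2 Setting up the gadget

#### Staircase niche

**Lemma 11.** *Let $M$ be a power of two and $k=4M-2$. There is a simple polygon $F$ with vertices*

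$$u_0,\dots,u_{M+1},\ c_1,w_1,\dots,c_k,w_k,\ c_{k+1}$$

*in this order, and a list $I_1,\dots,I_k$ containing each dyadic interval of $U=(u_1,\dots,u_M)$ twice, such that:*

1. *The vertex $c_{k+1}$ is the origin, $u_0$ is on the negative $x$-axis, and all other vertices are below that axis. The $x$-coordinates increase along the sequence, except that $c_{j+1}$ lies vertically above $w_j$.*
2. *No three vertices are collinear. Only $u_0$ and $c_{k+1}$ have the same $y$-coordinate.*
3. *Each $w_j$ is convex. The other vertices it sees are exactly $c_j$, $c_{j+1}$, and those of $I_j$. Every vertex of $I_j$ sees $c_{j+1}$.*

*Proof.* Write $I_j=(u_{\alpha_j},\dots,u_{\beta_j})$, sorted so that $\alpha_1\ge\dots\ge\alpha_k$. Put $u_i=(i,-i^2)$. The line through $u_i$ and $u_{i+1}$ is $L_i(x)=-(2i+1)x+i(i+1)$. The concave chain $u_0,\dots,u_{M+1}$ lies on or below each of these lines.

For $\xi=M+2$ we have $0>L_0(\xi)>\dots>L_M(\xi)$. We can thus choose $y_1<\dots<y_k$ with

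$$L_{\alpha_j}(\xi)<y_j<L_{\alpha_j-1}(\xi).$$

For a small $\eta>0$, put $w_j=(\xi+j\eta,y_j)$ and $c_{k+1}=(\xi+k\eta,0)$. Let $m_j$ be the midpoint of $u_{\beta_j}u_{\beta_j+1}$. Let $c_j$ be the point of the segment $m_jw_j$ with $x$-coordinate $\xi+(j-1)\eta$. As $\eta\to0$, both $c_j$ and $w_j$ tend to $(\xi,y_j)$. So (1) holds for small $\eta$, after a translation.

Now fix $j$. The vertex $w_j$ is strictly above $L_i$ for $i\ge\alpha_j$ and strictly below $L_i$ for $i<\alpha_j$. Its interior angle is convex, bounded by the upward ray and the ray toward $m_j$. We go through the other vertices.

- Those after $c_{j+1}$ lie to the right of $w_j$ and are hidden.
- Those between $m_j$ and $c_j$ lie strictly below the segment $m_jw_j$ and are hidden. For the $u_i$, this holds because $w_j$ is above $L_{\beta_j}$. For the earlier steps, it holds because $y_i<y_j$ for $i<j$.
- For $i<\alpha_j$, the vertex $u_{i+1}$ lies strictly above the segment $u_iw_j$ and hides $u_i$.
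- For $\alpha_j\le i\le\beta_j$, the segment $u_iw_j$ runs above $L_i$. It therefore passes above the concave chain, including $m_j$, and then above $m_jw_j$. So $u_i$ sees $w_j$. The segment $u_ic_{j+1}$ runs higher still, so $u_i$ also sees $c_{j+1}$.

This proves (3). These visibilities depend on strict inequalities, so they survive small vertical perturbations. Perturbing all vertices except $u_0$ and $c_{k+1}$ gives (2). ∎

#### Inserting a niche

A *tooth* is a convex vertex $w$ whose two boundary neighbors have been named $b(w)$ and $z(w)$. Let $A(w)$ be the set of vertices seen by $w$, other than $w$ and these two neighbors.

**Lemma 12.** *Let $\mathcal P$ be a simple polygon with no three collinear vertices, and let $w$ be a tooth with neighbors $b=b(w)$ and $z=z(w)$. We can replace $w$ by an affine copy of $u_0,\dots,w_k$ so that the resulting polygon is simple, has no three collinear vertices, and satisfies:*

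1. *Visibility between the remaining old vertices is unchanged.*
2. *Every new vertex sees all of $A(w)$, and no old vertex outside $A(w)\cup\{b,z\}$. The only new vertex that sees $b$ is $u_0$.*
3. *Each $w_j$ is a tooth with $b(w_j)=c_j$, where $z(w_j)=c_{j+1}$ for $j<k$ and $z(w_k)=z$. We have $A(w_j)=A(w)\cup I_j$, and every vertex of $I_j$ sees $z(w_j)$.*

*Proof.* After an affine transformation, $w=(0,0)$, $b=(-1,0)$, and $z=(0,1)$. In a small disk around $w$, the polygon coincides with the upper left quadrant. Since $w$ is on no line through two other vertices, we may assume that all points of $\mathcal P$ in this disk see the same vertices.

No vertex other than $w,b,z$ lies on a coordinate axis. Choose $\varepsilon>0$ such that all these other vertices satisfy $|y|>2\varepsilon|x|$. Flatten $F$ vertically until every non-vertical line through two of its vertices has absolute slope below $\varepsilon$. Then shrink $F$ toward the origin.

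Once $F$ is small enough, it meets $\mathcal P$ exactly in its top edge, which we call its gate. The new polygon is $\mathcal P\cup F$. The origin lies inside the edge $w_kz$ and is no longer a vertex.

Lines through two remaining old vertices stay away from the origin, so they miss a sufficiently small $F$. This proves (1). A line through two new vertices keeps its direction as $F$ shrinks. It is either vertical with negative $x$-coordinate, or has nonzero absolute slope below $\varepsilon$. In both cases it eventually misses all old vertices. So no three vertices are collinear.

A line of sight from a new vertex to an old one passes through the gate. Its old endpoint therefore saw $w$. It cannot end at $b$ unless it starts at $u_0$, since $b$ is on the line through the gate.

Conversely, let $q$ be new and $v\in A(w)$. For small $F$, the segment $qv$ rises to the left with absolute slope above $\varepsilon$. It passes above all vertices of $F$ to the left of $q$, so it reaches the gate inside $F$. Every point of the gate sees $v$. This proves (2).

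For $j<k$, the vertex $z$ lies to the right of $w_j$ and is hidden from it. Hence $A(w_j)=A(w)\cup I_j$ holds for all $j$, by (2) and Lemma 11(3). That lemma also shows that $I_j$ sees $z(w_j)$ for $j<k$. Finally, for $u\in I_k$, the segment $uz$ runs above $uw_k$ until it reaches the gate, from which $z$ is visible. This proves (3). ∎

### 3.3 Completing the proof

*Proof of Theorem 10.* Start with a triangle, and declare one of its vertices a tooth of *order* $T$. As long as there is a tooth of order $t\ge1$, replace it using Lemma 12 with $M=2^{t-1}$. The new teeth get order $t-1$. Let $\mathcal P_T$ be the final polygon.

Throughout this process, each set $A(w)$ consists of vertices from the chains $U$ of the niches that $w$ arose from. These vertices are never removed. No tooth sees another tooth, so replacing one tooth does not change what the others see.

For a tooth $w$, let $D(w)$ consist of $z(w)$ and all vertices of $\mathcal P_T$ that arise from $w$. A tooth of order $0$ counts as arising from itself. Suppose that $w$ was replaced by a niche with chain $U$ and teeth $w_1,\dots,w_k$. Then the following hold in $\mathcal P_T$.

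- **(a)** The sets $D(w_j)$ are pairwise disjoint subsets of $D(w)$.
- **(b)** Every $u\in I_j$ sees all of $D(w_j)$.
- **(c)** Every $u\in U$ sees all of $A(w)$, and no vertex outside $A(w)\cup D(w)$.

Statement (a) holds because the vertices $z(w_j)$ are distinct. For (b), the vertex $u$ sees $z(w_j)$. It also belongs to $A(w_j)$ and to $A(w')$ for every tooth $w'$ arising from $w_j$, so Lemma 12(2) applies at each replacement. Statement (c) follows from Lemma 12(2) as well: after its creation, $u$ only gains neighbors when a tooth $w'$ with $u\in A(w')$ is replaced, and every such tooth arises from $w$.

Now fix a V2V guarding of $\mathcal P_T$.

**Claim.** *Let $w$ be a tooth of order $t$. If no color occurs exactly once on $A(w)$, then at least $t$ colors occur on $D(w)$ but not on $A(w)$.*

We use induction on $t$, the case $t=0$ being trivial. Let $C$ be the set of colors that occur on $D(w)$ but not on $A(w)$. Suppose that $|C|\le t-1$.

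We first show that every dyadic interval $I$ of $U$ contains some color of $C$ exactly once. Assume that this fails for $I=I_j=I_{j'}$, where $j\ne j'$. Then no color occurs exactly once on $A(w)\cup I=A(w_j)=A(w_{j'})$. By induction, each of $D(w_j)$ and $D(w_{j'})$ carries $t-1$ colors of $C$, and hence all of $C$.

Take any $u\in I$. By (a) and (b), it sees every color of $C$ at least twice. By (c), it sees every color of $A(w)$ at least twice, and it sees no further colors. This contradicts the validity of the guarding.

It follows that a dyadic interval of length $2^i$ carries at least $i+1$ colors of $C$. This is clear for $i=0$. For $i>0$, its unique color from $C$ is absent from one half, and that half carries $i$ colors of $C$ by induction. Applied to $U$, this gives $|C|\ge t$, a contradiction. The claim is proved.

The initial tooth has $A(w)=\emptyset$, so the guarding uses at least $T$ colors.

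It remains to count vertices. If $n_t$ vertices arise from a tooth of order $t$, then $n_0=1$ and

$$n_t=2^{t-1}+2+(2^{t+1}-2)(n_{t-1}+1).$$

Hence $n_t+2\le2^{t+1}(n_{t-1}+2)$, and $\mathcal P_T$ has $n_T+2\le3\cdot2^{T(T+3)/2}$ vertices. The values $n_1,\dots,n_4$ are $7$, $52$, $748$, and $22\,480$. ∎

## 4 Conclusion and future work

Conflict-free guarding of a simple polygon from its vertices takes $\Theta(\log n)$ colors in the worst case. The number of colors remains unbounded even if only the vertices have to be guarded.

We have not determined the growth rate in the latter case. Theorems 2 and 10 place it between $\Omega(\sqrt{\log n})$ and $O(\log n)$. Is either bound tight? What is the smallest polygon that needs four colors? Finally, our algorithm relies on each pocket having a single gate. How many colors do vertex guards need in polygons with holes?
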